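\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{fact}{Fact}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ir}{int}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\newcommand{\urank}{\mathrm{U}^{\text{\upshape\th}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\bk}{\mathfrak{b}}

\title[The rank two theorem related to Dulac's Problem]{A short proof of the rank two theorem related to Dulac's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

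\begin{abstract}
Dolich and Speissegger attached an ordered structure to each planar vector field definable in an o-minimal expansion of the real field. They showed that it has $\urank$-rank two exactly when the vector field has finitely many boundary cycles (limit cycles, in the analytic case). We give a short, self-contained proof. The structure is definable from a single piecewise increasing map of the real line, and such a map generates an o-minimal structure as soon as its periodic points form a finite union of points and intervals.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a $C^1$ vector field $\xi=(a_1,a_2)$ on $\RR^2$ with zero set $S$. Its non-constant trajectories are its \textbf{leaves}, and the compact leaves are its \textbf{cycles}. A cycle is a \textbf{limit cycle} if it lies in the closure of a non-compact leaf. It is a \textbf{boundary cycle} if each neighborhood of each of its points meets a non-compact leaf.

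Dulac's Problem asks for the finiteness of the set of limit cycles when $\xi$ is polynomial. We refer to \'Ecalle \cite{Eca} and Ilyashenko \cite{Ily}, and to \cite{Spe,OAI} for later developments; nothing below depends on these works. Dolich and Speissegger \cite{DS} characterized this finiteness by the rank of a first-order structure $\M_\xi$. Our purpose is to reprove their theorem, including the construction of $\M_\xi$, in a few pages. Theorems A, B and C below are theirs. Throughout, $\xi$ is definable in an o-minimal expansion of the real field and is not identically zero (see Section \ref{final} for $\xi=0$).

The construction starts by cutting the plane into cells on which the flow is trivial. Put $\xi^\perp:=(a_2,-a_1)$, and call a $C^1$ curve $\gamma$ a \textbf{transversal} if $\xi^\perp(\gamma)\cdot\gamma'>0$. For open $U\subseteq\RR^2$, a leaf $L$ of $\xi|_U$ \textbf{splits} $U$ if it is closed in $U$ and $U\setminus L$ has two components $L^-$ and $L^+$, such that a transversal passes from $L^-$ to $L^+$ whenever it meets $L$. A cell is \textbf{regular} if it is disjoint from $S$.

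\begin{thmA}
There is a $C^1$ cell decomposition of $\RR^2$, compatible with $S$, in which the closure of each cell is a union of cells and each regular cell $C$ satisfies the following:
\begin{enumerate}
\item if $\dim C=1$, then $C$ is everywhere tangent or everywhere transverse to $\xi$;
\item if $C$ is open, then each leaf of $\xi|_C$ splits $C$;
\item if $C$ is open, then the relation $K\ll L$ given by $K\subseteq L^-$ linearly orders the leaves of $\xi|_C$.
\end{enumerate}
\end{thmA}

We call any such decomposition a \textbf{flow decomposition}. These are the properties on which the definition of $\M_\xi$ in \cite{DS} rests, so every decomposition used there is of this kind.

Fix a flow decomposition, and let $G$ be the union of its regular $0$-cells and its transverse $1$-cells. The rest of $\RR^2\setminus S$ is partitioned into \textbf{plaques}, namely the regular tangent $1$-cells and the leaves of $\xi|_C$ for open regular $C$. Since a cycle surrounds a zero of $\xi$, no plaque is a cycle; so each plaque is an open arc, ordered by the flow. Choose an arbitrary \textbf{base point} on each plaque, and write $E_C$ for the set of base points in an open regular cell $C$. Let $B$ consist of $G$ and all base points. The \textbf{progression map} $\f$ sends $z\in\RR^2\setminus S$ to the first point of $B$ reached from $z$ in positive time, and to a new element $\infty$ if no point of $B$ is reached. The map $\bk$ is defined likewise for negative time, and both maps fix $\infty$. (They are well defined by Lemma \ref{ends}.)

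Each regular cell $C$ of positive dimension carries a linear ordering $<_C$. Tangent cells are ordered in the direction of $\xi$, and transverse cells in that of $\xi^\perp$. Open cells are ordered lexicographically, first by $\ll$ and then along each plaque. The structure $\M_\xi$ has universe $(\RR^2\setminus S)\cup\{\infty\}$, the predicates $C$, $<_C$ and $E_C$, and the functions $\f$ and $\bk$. It also has constants for $\infty$, the regular $0$-cells, the base points of tangent cells, and any finite list of further elements. Up to interdefinability without parameters, this covers all the structures $\M_\xi$ of \cite[Section 6]{DS}.

Next we recall the rank introduced by Onshuus \cite{Ons}. Work in $\MM^{\rm eq}$, where $\MM$ is a sufficiently saturated elementary extension of a structure $\M$. A formula $\phi(x,a)$ \textbf{strongly divides} over $A$ if $a\notin\acl(A)$ and, for some $k$, no element satisfies $\phi(x,a')$ for $k$ distinct realizations $a'$ of $\tp(a/A)$. A type \textbf{\th-forks} over $A$ if one of its formulas implies a finite disjunction $\bigvee_i\phi_i(x,a_i)$ in which each $\phi_i(x,a_i)$ strongly divides over $Ac_i$ for some tuple $c_i$. The rank $\urank$ is the foundation rank of complete types under \th-forking extension, and $\urank(\M)$ is its supremum over the $1$-types over $\emptyset$. The main theorem of \cite{DS} is:

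\begin{thmB}
For every choice of $\M_\xi$ as above:
\begin{enumerate}
\item $\urank(\M_\xi)=2$ if and only if $\xi$ has finitely many boundary cycles;
\item for real analytic $\xi$, the same holds with limit cycles in place of boundary cycles.
\end{enumerate}
\end{thmB}

There is a companion statement for the structure $\G_\xi$ on $G\cup\{\infty\}$ given by $\f^2$ and the orderings of the transverse cells.

\begin{thmC}
The structure induced by $\G_\xi$ on every transverse cell is o-minimal if and only if $\xi$ has finitely many boundary cycles. For real analytic $\xi$, the same holds with limit cycles.
\end{thmC}

In \cite{DS}, both theorems are derived from a quantifier elimination for a theory given by twenty-one axiom schemes in an enlarged language. This occupies Sections 6--9 there. We know of no other proof; the recent notes \cite[Section 2]{Spe} present the one-dimensional structure and refer to that elimination for its o-minimality.

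We go to dimension one first. Laying out $B$ on the real line turns $\f|_B$ into one piecewise increasing partial map $g$, and $\M_\xi$ is then definable in $(\RR,<,g)$. Finiteness of the set of boundary cycles says that the periodic points of $g$ form a finite union of points and intervals. In this case the back-and-forth argument for dense linear orders, applied to one orbit at a time, shows that $(\RR,<,g)$ is o-minimal. No axiomatization or analysis of formulas of $\M_\xi$ is needed. Theorem A also becomes shorter: we continue each leaf along the boundary of its cell and compare the resulting functions. This replaces the Hausdorff limits, the Pfaffian finiteness theory and the construction of transverse paths in \cite[Sections 2--3]{DS}.

Several ideas are kept from \cite{DS}: the sign condition $(\ast)$ in Section \ref{decomposition}, the bound on periods, the use of gaps between cycles to bound the rank from below, and the use of coordinatization to bound it from above. Lemma \ref{once} is Khovanskii's Rolle argument \cite{Kho}. Proposition \ref{omin} is akin to Simon's quantifier elimination for orders with monotone relations \cite{Sim}. Lemma \ref{exchange} is a form of the known exchange property for imaginaries in o-minimal theories (compare \cite{Gag}), and Proposition \ref{upper} is an instance of Onshuus's coordinatization theorem \cite{Ons2}. We prove all of these here. Besides cell decomposition \cite{vdD} and textbook facts on planar flows \cite{Per}, linear orders and saturated models, we use only the following \cite[Theorem 4.1]{PS}.

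\begin{fact}
If $u$ and $v$ are elements of an o-minimal structure and $u\in\acl(v)\setminus\acl(\emptyset)$, then $v\in\acl(u)$.
\end{fact}

Section \ref{decomposition} contains the proof of Theorem A, and Section \ref{progression} the reduction to the map $g$. The o-minimality criterion is established in Section \ref{iterating}. In Section \ref{rank} we compute the rank and deduce Theorems B and C.

\smallskip\noindent\textbf{Global conventions.} A subset of a dense linear order $X$ is \textbf{tame} if it is a finite union of points and open intervals with endpoints in $X\cup\{\pm\infty\}$. Thus a subset of $\RR$ is tame exactly when its boundary is finite. We write $\cl$ and $\ir$ for closure and interior. Parameter sets are small, and ``definable'' allows parameters.

\section{Flow decomposition}\label{decomposition}

\begin{proof}[Proof of Theorem A]
Apply $t\mapsto t/\sqrt{1+t^2}$ in both coordinates. We may then work in the square $(-1,1)^2$, where each open cell has the form
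\[
C=\{(x,y):\ c<x<d,\ \alpha(x)<y<\beta(x)\}
\]
with bounded $\alpha$ and $\beta$, called its \textbf{sides}. Take a $C^1$ cell decomposition compatible with $S$ and with the sign of $a_1$. For each side $\eta$ of each open cell $C$, put
\[
\sigma_\eta(x,y):=a_2(x,y)-\eta'(x)a_1(x,y).
\]
Take an auxiliary decomposition compatible with the first one and with the signs of all $\sigma_\eta$, and cut the cells of the first decomposition along the vertical lines of the auxiliary one. For each side $\eta$ of each resulting open cell $C$, we obtain:
\begin{itemize}
\item[$(\ast)$] $\sigma_\eta$ has constant sign on $C\cap V$, for some neighborhood $V$ of the graph of $\eta$.
\end{itemize}
Also, $\sigma_\eta$ has constant sign on the graph of $\eta$ if this lies in the square, and $a_1$ has constant sign on vertical cells. This gives (1). Finally, subdivide the vertical cells at the endpoints of all these graphs. Then the closure of each cell is a union of cells.

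Let $C$ be open and regular. If $a_1=0$ on $C$, the leaves are the vertical segments, and (2) and (3) are clear. Otherwise, replacing $\xi$ by $-\xi$ if necessary, assume $a_1>0$ on $C$. Each leaf $L$ of $\xi|_C$ is then the graph of a maximal solution $h:(p,q)\to\RR$ of $y'=a_2/a_1$ in $C$. If $q<d$, the graph leaves every compact subset of $C$ as $x\to q$, so $h-\eta\to0$ for one side $\eta$; we say that $L$ \textbf{exits} through $\eta$. Similarly, if $p>c$, then $L$ \textbf{enters} through one side.

No side is both an entrance for some leaf and an exit for some leaf. Indeed, $(h-\alpha)'=\sigma_\alpha/a_1$ along $L$. By the mean value theorem and $(\ast)$, an exit through $\alpha$ makes $\sigma_\alpha$ negative on $C\cap V$, while an entrance makes it positive. The same argument applies to $\beta$, with the signs reversed.

Extend $h$ continuously to $(c,d)$, by its entrance side on $(c,p]$ and by its exit side on $[q,d)$. Then $L$ splits $C$, with
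\[
L^-=\{(x,y)\in C:\ y>h(x)\},\qquad L^+=\{(x,y)\in C:\ y<h(x)\};
\]
each of these sets is connected, being the region between two continuous graphs over an interval. This proves (2). For (3), it now suffices to show that the extended functions $h$ and $k$ of two distinct leaves are pointwise comparable, since $\ll$ is then the reverse of the pointwise order.

Suppose that the leaves have disjoint projections to the $x$-axis, that of $h$ lying to the left. Then the exit side of $h$ and the entrance side of $k$ are opposite. At each $x$, either $h$ agrees with its exit side or $k$ agrees with its entrance side. So $h\ge k$ if that exit side is $\beta$, and $h\le k$ otherwise.

Suppose instead that the projections intersect in an interval $(r,s)$. The leaves are disjoint, so we may assume $h>k$ on $(r,s)$. If $s<d$, one of the leaves exits at $s$, which forces $h(s)=\beta(s)$ or $k(s)=\alpha(s)$. That equality persists on $[s,d)$, so $h\ge k$ there. In the same way, $h\ge k$ on $(c,r]$.
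\end{proof}

\section{Leaf orderings and the progression map}\label{progression}

From now on, the flow decomposition and the base points are arbitrary. Let $\pi$ send each point of a plaque to its base point and fix $G\cup\{\infty\}$ pointwise. The \textbf{lines} of $B$ are the transverse cells and the sets $E_C$, with their orderings. So $B$ is a disjoint union of finitely many lines and finitely many points.

\begin{lemma}\label{once}
If $L$ splits $U$, then a transversal in $U$ meets $L$ at most once. In particular, a cycle meets each transverse cell at most once.
\end{lemma}

\begin{proof}
After meeting $L$, the transversal stays in $L^+$ until it first returns to $L$; but it can only arrive at $L$ from $L^-$. A cycle splits $\RR^2$ by the Jordan curve theorem, since by connectedness $\xi^\perp$ points to the same side all along it.
\end{proof}

\begin{lemma}\label{leafspace}
Let $C$ be open and regular. Then $E_C$ is order-isomorphic to $\RR$. For each transversal $\gamma$ in $C$, the map $\pi\circ\gamma$ is strictly increasing and continuous for the order topology of $E_C$.
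\end{lemma}

\begin{proof}
The preimages under $\pi:C\to E_C$ of the open rays are the nonempty open sets $L^\pm$. So $\pi$ is continuous, and $E_C$ is a connected, separable linear order without endpoints, hence a copy of $\RR$. If $s<t$ and $L$ is the plaque through $\gamma(t)$, then $\gamma(s)\in L^-$ by Lemma \ref{once}. Thus $\pi\gamma(s)<_C\pi\gamma(t)$.
\end{proof}

By the \textbf{initial} and \textbf{terminal points} of a plaque we mean its endpoints, when they exist, in the leaf of $\xi$ that contains it.

\begin{lemma}\label{ends}
Initial and terminal points of plaques lie in $G$. Each $z\in G$ is the initial point of exactly one plaque and the terminal point of exactly one plaque.
\end{lemma}

\begin{proof}
The plaques in a leaf are disjoint open arcs. An endpoint of one of them therefore lies in none of them, and so it lies in $G$.

Given $z\in G$, let $H$ be the transverse coordinate of a flow box around $z$, with $H(z)=0$. Near $z$, the union of the cells of dimension at most $1$ consists of $z$ and finitely many arcs tending to $z$. On a transverse arc $H$ is strictly monotone, hence nowhere zero; on a tangent arc it vanishes. So for small positive times, the trajectory of $z$ either runs in one tangent cell, or misses all these arcs and runs in one open cell. In both cases it runs in one plaque. The same holds for small negative times.
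\end{proof}

Hence $\f$ sends $z\in G$ to the base point of the plaque starting at $z$. On a plaque, it sends the points before the base point to the base point. It sends the remaining points to the terminal point, or to $\infty$ if there is none. The description of $\bk$ is symmetric. In particular, $\pi$ is $\emptyset$-definable in $\M_\xi$: for $z\notin B\cup\{\infty\}$, it picks whichever of $\f(z)$ and $\bk(z)$ lies in the cell of $z$.

\begin{lemma}\label{holonomy}
Each of $\f$ and $\bk$ maps each transverse cell $D$ strictly increasingly onto an open interval of some $E_C$.
\end{lemma}

\begin{proof}
Let $\varphi_t$ be the flow, and let $\gamma$ be a transversal parametrizing a compact arc of $D$. The union of the other cells of dimension at most $1$ is closed and disjoint from $D$. By transversality, there is thus an $\epsilon>0$ such that the curves $\varphi_t\circ\gamma$, for $0<t\le\epsilon$, miss all cells of dimension at most $1$. So they lie in a single open cell $C$, and $\f\circ\gamma=\pi\circ\varphi_\epsilon\circ\gamma$. Since $\varphi_\epsilon$ preserves $\xi$ and the orientation, $\varphi_\epsilon\circ\gamma$ is a transversal. By Lemma \ref{leafspace}, $\f\circ\gamma$ is continuous and strictly increasing. Now exhaust $D$ by such arcs. For $\bk$, use negative times.
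\end{proof}

Call an injective partial map of $\RR$ \textbf{piecewise increasing} if its domain is a finite disjoint union of points and open intervals, and it maps each of these intervals increasingly onto an open interval. Such a map is continuous on each of these intervals. Inverses and compositions of piecewise increasing maps are piecewise increasing.

Identify $B\cup\{\infty\}$ with a subset of $\RR$, in such a way that the lines become disjoint open intervals with their usual order. Let $g$ be the restriction of $\f$ to $\{x\in B:\f(x)\ne\infty\}$. Then $g$ is the union of $\f|_G$ and $(\bk|_G)^{-1}$, so it is piecewise increasing by Lemmas \ref{ends} and \ref{holonomy}. Its inverse is the corresponding restriction of $\bk$.

\begin{prop}\label{interpret}
The structure $\M_\xi$ is isomorphic to a structure definable in $(\RR,<,g)$. Each line $J$ corresponds to $J\times\{0\}$ and the plaque with base point $x$ to $\{x\}\times\RR$, both with their usual order.
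\end{prop}

\begin{proof}
Send $x\in G\cup\{\infty\}$ to $(x,0)$. Map the plaque with base point $x$ increasingly onto $\{x\}\times\RR$, with $x$ going to $(x,0)$. The universe, the cells and the sets $E_C$ become finite unions of products of tame sets, and the orderings become restrictions of the lexicographic order. If $t<0$, then $\f(x,t)=(x,0)$. If $t\ge0$, then $\f(x,t)$ is $(g(x),0)$ when $g(x)$ is defined, and is the point representing $\infty$ otherwise. The formulas for $\bk$ are symmetric.
\end{proof}

Let $P$ be the set of periodic points of $g$.

\begin{prop}\label{cycles}
\begin{enumerate}
\item The set $P$ consists of the points of $B$ on cycles, and $P=\{x\in B:\f^N(x)=x\}$ for some $N\ge1$.
\item There are finitely many boundary cycles if and only if $P$ is tame.
\item If $P$ is not tame, then some $E_C\setminus\cl(P)$ has infinitely many components.
\end{enumerate}
\end{prop}

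\begin{proof}
(1) A periodic point of $g$ lies on a cycle. Conversely, let $L$ be a cycle and $m$ the number of cells in $G$. Then $|L\cap G|\le m$ by Lemma \ref{once}, and each plaque in $L$ starts at a point of $L\cap G$. So $L\cap B$ is a nonempty set of at most $2m$ points, which $g$ permutes. Take $N:=(2m)!$.

It follows that $P$ is relatively closed in each interval on which $g^N$ is continuous. Hence $\cl(P)\setminus P$ is finite.

(2) Let $W$ be the union of all cycles. Since $\ir(W)$ is invariant under the flow, the cycle through $x\in P$ is a boundary cycle if and only if $x\notin\ir(W)$. Suppose that $x$ lies on a line, and take a transversal $\gamma$ in the cell of $x$ with $\gamma(0)=x$. By the flow box theorem, $x\in\ir(W)$ if and only if $\gamma(t)\in W$ for all small $|t|$, that is, $\pi\gamma(t)\in P$ for all small $|t|$. Since $\pi\circ\gamma$ is continuous and strictly increasing, this says that $x\in\ir(P)$.

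Each cycle meets $B$ in a nonempty finite set, and only finitely many points of $B$ lie on no line. So there are finitely many boundary cycles if and only if $P\setminus\ir(P)$ is finite. As $\cl(P)\setminus P$ is finite, this means that $P$ has finite boundary.

(3) If each $E_C\setminus\cl(P)$ has finitely many components, then each $P\cap E_C$ is tame. For a transverse cell $D$ we have $P\cap D=D\cap g^{-1}(P)$, which is then tame by Lemma \ref{holonomy}. So $P$ is tame.
\end{proof}

\section{Iterating a piecewise increasing map}\label{iterating}

In this section, $g$ is any piecewise increasing map whose set $P$ of periodic points is tame.

\begin{lemma}\label{signs}
For $n\ge1$, the three sets defined by $g^n(x)<x$, $g^n(x)=x$ and $g^n(x)>x$ are tame.
\end{lemma}

\begin{proof}
Partition the domain of $u:=g^n$ into finitely many points and open intervals $I$, such that $u$ is continuous and increasing on $I$ and either $I\subseteq P$ or $I\cap P=\emptyset$. We show that $u(x)-x$ has constant sign on $I$. This is clear if $u$ has no fixed point in $I$. If $u$ fixes some $x\in I$, then $I\subseteq P$. For $y\in I$, one of $u$ and $u^{-1}$ maps the closed interval between $x$ and $y$ increasingly into itself. The orbit of $y$ under that map is monotone and periodic, so $u(y)=y$.
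\end{proof}

\begin{prop}\label{omin}
Every sufficiently saturated elementary extension $\N$ of $(\RR,<,g)$ is o-minimal. Hence so is $(\RR,<,g)$.
\end{prop}

\begin{proof}
We regard $g$ as a binary relation, and we use the same names for tame subsets of $\RR$ and their extensions to $\N$. Consider small subsets of $\N$ that contain $\RR$ and are closed under $g$ and $g^{-1}$. Call an order isomorphism $\tau:A\to A'$ between two such sets \textbf{admissible} if it fixes $\RR$ pointwise and commutes with $g$. For $a\notin A$ and $a'\notin A'$, write $a\sim a'$ if
\[
c<a\iff\tau(c)<a'\qquad\text{for all }c\in A.
\]
In this case $a$ and $a'$ belong to the same tame sets with real endpoints.

We claim that if $a\sim a'$, then $g^n(a)\mapsto g^n(a')$, for $n\in\ZZ$, extends $\tau$ to an admissible map. First, $g^n(a)$ is defined if and only if $g^n(a')$ is. When they are defined, they lie outside $A$ and $A'$ respectively, and $a$ and $a'$ lie in one real interval that $g^n$ maps increasingly onto a real interval $J$. If $c\in A\setminus J$, then $c$ and $\tau(c)$ lie on the same side of $J$. If $c\in A\cap J$, then
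\[
c<g^n(a)\iff g^{-n}(c)<a\iff g^{-n}(\tau(c))<a'\iff\tau(c)<g^n(a').
\]
Thus $g^n(a)\sim g^n(a')$. Second, let $m<n$ be such that $g^m(a)$ and $g^n(a)$ are defined. Since $g^m(a)\sim g^m(a')$, these two points lie in the same one of the three sets of Lemma \ref{signs} for $g^{n-m}$. So $g^n(a)$ compares with $g^m(a)$ as $g^n(a')$ does with $g^m(a')$. This proves the claim.

By saturation, for each $a\notin A$ there is an $a'$ with $a\sim a'$, and vice versa. So the admissible maps form a back-and-forth system, and they are elementary. Applying the claim to the identity of $A$, we find that the type of an element over $A$ is determined by its order type over $A$. By compactness, every $A$-definable subset of $\N$ is tame. Every finite set is contained in such an $A$.
\end{proof}

\section{Consequences for the rank of $\M_\xi$}\label{rank}

Let $\MM$ be a sufficiently saturated elementary extension of $\M_\xi$, and take $\acl$ and $\dcl$ in $\MM^{\rm eq}$. The lines and the map $\pi$ are $\emptyset$-definable, so they make sense in $\MM$. The plaques of $\MM$ are the fibers of $\pi$ that are not singletons; each is densely ordered by some $<_C$.

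\begin{lemma}\label{lower}
Let $z\in\MM$ and $e_1,\dots,e_n\in\dcl(z)$, with $e_i\notin\acl(e_1,\dots,e_{i-1})$ for each $i$. Then $\urank(\tp(z))\ge n$.
\end{lemma}

\begin{proof}
Write $e_i=F_i(z)$ with $F_i$ definable over $\emptyset$. The formula $F_i(x)=e_i$ strongly divides over $e_1,\dots,e_{i-1}$, with $k=2$. So the types $\tp(z/e_1,\dots,e_i)$ form a chain of $n$ successive \th-forking extensions of $\tp(z)$.
\end{proof}

Call a definable dense linear order $X$ in $\MM$ \textbf{o-minimal} if all its $\MM$-definable subsets are tame.

\begin{lemma}\label{exchange}
Let $X$ be o-minimal and defined, with its order, over $A$. Let $v\in X$ and $a\in\MM^{\rm eq}$. If $a\in\acl(Av)$ and $v\notin\acl(Aa)$, then $a\in\acl(A)$.
\end{lemma}

\begin{proof}
Choose a formula $\phi(x,y)$ over $A$ such that $\phi(v,a)$ holds and $\phi(v,y)$ has finitely many solutions. The set $Y:=\{x\in X:\phi(x,a)\}$ has finitely many boundary points, and they lie in $\acl(Aa)$. So $v$ belongs to a maximal open interval $I\subseteq Y$.

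Let $u\in X$ be an endpoint of $I$. Then $u\in\acl(Aa)\subseteq\acl(Av)$, and $v\notin\acl(Au)$. The Fact, applied to $X$ with its $A$-definable relations, gives $u\in\acl(A)$. Since $X$ is linearly ordered, $u\in\dcl(A)$. Hence $I$ is $A$-definable. Consequently, every realization $a'$ of $\tp(a/A)$ satisfies $\phi(x,a')$ for all $x\in I$, and in particular for $x=v$. So there are only finitely many such $a'$.
\end{proof}

\begin{prop}\label{upper}
If the lines and plaques of $\MM$ are o-minimal, then $\urank(\M_\xi)\le2$.
\end{prop}

\begin{proof}
For $z\in\MM$, let $\delta(z/A)\in\{0,1,2\}$ count how many of the statements
\[
\pi z\notin\acl(A),\qquad z\notin\acl(A,\pi z)
\]
are true. This number depends only on $\tp(z/A)$ and cannot increase when $A$ grows. It suffices to show that it drops in every \th-forking extension.

Suppose that $A\subseteq A'$ and $\delta(z/A')=\delta(z/A)$, but that a formula in $\tp(z/A')$ implies $\bigvee_i\phi_i(x,b_i)$, where $\phi_i(x,b_i)$ strongly divides over $Ac_i$. Let $A''$ be $A'$ together with all $b_i$ and $c_i$. A non-algebraic type has realizations outside any small set. Apply this first to $\tp(\pi z/A')$ and then to $\tp(z/A',\pi z)$. After replacing $z$ by another realization of $\tp(z/A')$, we may thus assume that each of the two statements has the same truth value over $A''$ as over $A$.

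Choose $i$ such that $\phi_i(z,b_i)$ holds, and write $b:=b_i$ and $c:=c_i$. By strong dividing, only finitely many realizations of $\tp(b/Ac)$ satisfy $\phi_i(z,y)$. So $b\in\acl(A,c,z)$.

It follows that $b\in\acl(A,c,\pi z)$. This is immediate if $z\in\acl(A,\pi z)$. Otherwise $z\notin\acl(A'',\pi z)$, and Lemma \ref{exchange} applies to the plaque of $z$, over the parameters $A,c,\pi z$.

In the same way, $b\in\acl(A,c)$. This is immediate if $\pi z\in\acl(A)$. Otherwise $\pi z\notin\acl(A'')$, so $\pi z$ lies on a line, and Lemma \ref{exchange} applies to that line. But $b\in\acl(A,c)$ contradicts strong dividing.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) As $\xi\ne0$, there is an open regular cell $C$. In $\MM$, choose $e\in E_C\setminus\acl(\emptyset)$, and then $z\notin\acl(e)$ in the plaque of $e$. Lemma \ref{lower}, applied to the sequence $e,z$, gives $\urank(\M_\xi)\ge2$.

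Suppose that $\xi$ has finitely many boundary cycles. Then $P$ is tame by Proposition \ref{cycles}, so a sufficiently saturated elementary extension $\N$ of $(\RR,<,g)$ is o-minimal by Proposition \ref{omin}. Take for $\MM$ the structure defined in $\N$ by the formulas of Proposition \ref{interpret}. Its lines and plaques are copies of intervals of $\N$, and its definable sets are definable in $\N$. Proposition \ref{upper} therefore gives $\urank(\M_\xi)=2$.

Suppose that $\xi$ has infinitely many boundary cycles. By Proposition \ref{cycles}, some $U:=E_C\setminus\cl(P)$ has infinitely many components, and $U$ is $\emptyset$-definable in $\M_\xi$. Two points lie in the same component if and only if the closed interval of $E_C$ between them is contained in $U$. This is a $\emptyset$-definable equivalence relation with infinitely many classes, all infinite, and it remains so in $\MM$. Choose a class $a\notin\acl(\emptyset)$, then $e\notin\acl(a)$ in this class, and then $z\notin\acl(a,e)$ in the plaque of $e$. Lemma \ref{lower}, applied to $a,e,z$, gives $\urank(\M_\xi)\ge3$.

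(2) Every limit cycle is a boundary cycle. For analytic $\xi$, the converse is Poincar\'e's classical argument. The return map of a boundary cycle $L$, on a straight transverse segment through $x\in L$, is analytic and increasing. It is not the identity near $x$, so $x$ is an isolated fixed point. The iterates of a nearby point under this map or its inverse then tend strictly monotonically to $x$. The leaf through that point is non-compact and has $L$ in its closure. So (2) follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem C]
If $P$ is tame, then $\G_\xi$ is definable in the o-minimal structure $(\RR,<,g)$, with the transverse cells as intervals. Conversely, suppose that the induced structures are o-minimal. Then $P\cap G=\{x\in G:\f^{2N}(x)=x\}$ is tame, and hence so is $P=(P\cap G)\cup g(P\cap G)$. Now apply Proposition \ref{cycles}(2) and, for analytic $\xi$, the preceding paragraph.
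\end{proof}

\section{Final remarks}\label{final}

\begin{enumerate}
\item The assumption $\xi\ne0$ is implicit in \cite{DS}, where the proof of Theorem B uses an open regular cell. It cannot be dropped: for $\xi=0$ there are no cycles, and $\M_\xi$ is a single point, of rank $0$.
\item When $\xi$ has finitely many boundary cycles, Propositions \ref{interpret} and \ref{omin} define a copy of $\M_\xi$ in an o-minimal expansion of the real \emph{order}. They do not settle the corresponding question for the real \emph{field}, raised in \cite[Section 11]{DS}.
\end{enumerate}

\end{document}
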